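\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bH}{\mathbf H}
\newcommand{\lm}{\lambda}
\newcommand{\kdv}{\mathrm{kdv}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the analyticity and local strict concavity
of the KdV Hamiltonian on $\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

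\begin{abstract}
Kappeler, Maspero, Molnar, and Topalov showed that the nonlinear part of the
periodic KdV Hamiltonian is a real analytic function of the actions on $\ell^2_+$,
strictly concave near the origin. We give a short proof in which only real, smooth,
finite gap potentials occur. Discriminants are regarded as points of an affine
Paley--Wiener space, and the actions are shown to be local coordinates on this space.
\end{abstract}

\section{Introduction}

Let $H^1_0$ be the Sobolev space of real functions on $\R/\Z$ with mean zero.
On this phase space the KdV equation
$\partial_tu=-\partial_x^3u+6u\partial_xu$ is generated by
\[
  \Hc(u)=\int_0^1\Bigl(\tfrac12(\partial_xu)^2+u^3\Bigr)\,\dd x .
\]
Write $\ell^{s,1}$ for the space of real sequences with $\sum_{n\ge1}n^s|I_n|<\infty$.
The subscripts $+$ and $\C$ indicate the positive quadrant and the complexification
of a sequence space, and $\|\cdot\|$ is the norm of $\ell^2$ or $L^2$.
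By \cite{KP}, $\Hc$ is a real analytic function $H^\kdv$ of the actions
$I=(I_n)_{n\ge1}\in\ell^{3,1}_+$, and its nonlinear part
\[
  H^*(I)=H^\kdv(I)-\sum_{n\ge1}8n^3\pi^3I_n
\]
satisfies \cite[Corollary 15.2]{KP}
\begin{equation}\label{bnf}
  \partial_{I_n}H^*(0)=0,\qquad
  \partial_{I_n}\partial_{I_m}H^*(0)=-6\delta_{nm}.
\end{equation}
Each frequency $\omega^\kdv_n=\partial_{I_n}H^\kdv$ continues analytically to an
open neighborhood $V_0$ of $\ell^{-1,1}_+$ in $\ell^{-1,1}_\C$, independent of $n$
\cite{KT}. Our purpose is to give a simple proof of the following result,
conjectured in \cite{KK} and established in \cite{KMMT}.

\begin{thm}[Kappeler, Maspero, Molnar, Topalov]\label{main}
There is an open neighborhood $V$ of $\ell^2_+$ in $\ell^2_\C$ with the following
properties.
\begin{itemize}
\item[(i)] $H^*$ extends to an analytic function on $V$, real at real points.
\item[(ii)] Its gradient $\omega^*=\partial_IH^*\colon V\to\ell^2_\C$ has the
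components $\omega^*_n=\omega_n^\kdv-8n^3\pi^3$ on $V\cap V_0$.
\item[(iii)] $\omega^*(0)=0$ and $\dd_0\omega^*=-6\,\mathrm{Id}$. The map $\omega^*$
is a local diffeomorphism of $\ell^2_\C$ at $0$, and for all $I\in\ell^2_+$
close to $0$,
\[
  \dd^2_IH^*(J,J)\le-\|J\|^2\qquad\forall J\in\ell^2 .
\]
\end{itemize}
\end{thm}

\begin{rem}
The result of \cite{KT} serves only to give a meaning to (ii); it plays no role in
(i) and (iii). The Birkhoff coordinates on Fourier--Lebesgue spaces, which are a
separate result of \cite{KMMT}, are neither used nor reproved here.
\end{rem}

\noindent\emph{Method of proof:}
The actions and the Hamiltonian depend on a potential $q$ only through the
discriminant $2D$ of $-\partial_x^2+q$. We therefore take $D$ itself as the
independent variable, writing
\begin{equation}\label{Dp}
  D_p(z^2)=\cos z+\frac{\hat p(z)}{z},\qquad
  \hat p(z)=\int_0^1p(t)\sin(zt)\,\dd t,\qquad p\in L^2=L^2([0,1],\C).
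\end{equation}
A first order Taylor expansion and Bessel's inequality show that $H^*$ and $I$
are analytic in $p$, and that $I$ is the sine transform of $p$, up to
normalization and an error $O(1/n)$. A variation of $D$ which leaves the actions
unchanged has a zero in every gap, so it vanishes. Thus $p\mapsto I$ is locally
invertible. Every point of $\ell^2_+$ is reached because the zeros of $D$
differ from those of $\cos\sqrt\lm$ by at most $\|I\|$.

\medskip
\noindent\emph{Related works:}
Korotyaev and Kuksin \cite{KK} expressed $H^*$ through the quasimomentum and
extended it continuously to $\ell^2_+$. We use this representation
(Lemma~\ref{trace}(i)) and derive it by the residue computation of \cite{KMMT}.
From there on the proofs differ. In \cite{KMMT} each term is continued to complex
potentials in $H^{-1}$, compared with the gap length and then with the action, and
transferred from Birkhoff coordinates to actions. This rests on the spectral
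theory and the Birkhoff map for distributions developed in \cite{KMT}, as does the
later approach through the frequencies in \cite{KM}. None of these tools is
needed below. For strict concavity away from $0$ see \cite{KM,Hu}.

Several of our devices are classical. Paley--Wiener descriptions of discriminants
occur in \cite{MO,Tk}. The argument with one zero in each gap is familiar from
\cite{MT}. Inverting a spectral map by the Fredholm alternative and an a priori
bound is a standard scheme, see e.g.\ \cite{GT,KP}.

\medskip
\noindent\emph{Organization of the paper:}
Section~\ref{s2} lists the facts we quote. Section~\ref{s3} contains the a priori
bound and Section~\ref{s4} the local analysis. They are combined in
Section~\ref{s5}.

\section{Preliminaries}\label{s2}

\emph{Discriminant and actions} (see \cite{KP} and \cite[\S2]{KK}).
For $q\in H^1_0$ let $D(\lm)=D(\lm,q)$ be half the trace of the Floquet matrix of
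$-y''+qy=\lm y$. It is entire in $\lm$ and continuous in $q$, and
\begin{equation}\label{prod}
  D(\lm)=\prod_{m\ge1}\frac{\nu_m-\lm}{k_m^2},\qquad
  \nu_1<\nu_2<\dotsb,\qquad k_m=(m-\tfrac12)\pi .
\end{equation}
The $n$th gap, including its endpoints, is the nonempty set
\begin{equation}\label{gap}
  G_n=\{\lm\in[\nu_n,\nu_{n+1}]:|D(\lm)|\ge1\},\qquad n\ge1.
\end{equation}
It is called open if it is not a point. With $v=\arccosh|D|$ on $G_n$, put
\begin{equation}\label{IH}
  I_n=\frac2\pi\int_{G_n}v\,\dd\lm,\qquad H_n=-16n\int_{G_n}v^3\,\dd\lm .
\end{equation}
The $I_n$ are the actions of $q$. Let $\Fc=\bigcup_N\R^N_+$ be the set of finitely
supported sequences in $\ell^2_+$. The Birkhoff coordinates on $H^1_0$ provide for
each $J\in\Fc$ a potential $q_J$ with actions $J$, such that $J\mapsto q_J$ is
continuous on each $\R^N_+$. This potential is smooth and has finitely many open
gaps.

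\medskip
\noindent\emph{Quasimomentum} (see \cite{MO}, \cite[\S2]{KK}, or \cite[\S2]{Mo}).
For $q=q_J$ the square $K$ of the quasimomentum is analytic off the open gaps and
continuous up to either side of them. It satisfies
\begin{gather}
  D=\cos\sqrt K,\qquad K(\nu_m)=k_m^2,\qquad
  K(\lm\pm i0)=(n\pi\pm iv(\lm))^2\quad\text{on }G_n,\label{K1}\\
  K(\lm)=\lm-\frac1{4\lm}\int_0^1q^2\,\dd x-\frac{\Hc(q)}{8\lm^2}+O(\lm^{-3}),
  \qquad|\lm|\to\infty.\label{K2}
\end{gather}

\noindent\emph{Sine transforms} (see \cite{Yo}).
By the Paley--Wiener theorem, the functions $\hat p$ in \eqref{Dp} are precisely the
odd entire functions of exponential type at most $1$ which are square integrable on
$\R$. As \eqref{K1} and \eqref{K2} give
$z(D(z^2,q_J)-\cos z)=O(|z|^{-2}e^{|\im z|})$, there is a unique $p_J\in L^2$ with
\[
  D(\cdot,q_J)=D_{p_J}.
\]
The map $Sp=(4(-1)^n\hat p(n\pi))_{n\ge1}$ is an isomorphism $L^2\to\ell^2_\C$.
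Bessel's inequality, applied to $p(t)\cos wt$ and $p(t)\sin wt$, gives
\begin{equation}\label{bessel}
  \sum_{n\ge1}|\hat p(n\pi+w)|^2\le C\|p\|^2,\qquad|w|\le\tfrac12 .
\end{equation}
Kadec's theorem says that $(e^{iz_nt})_{n\in\Z}$ is a Riesz basis of $L^2(-1,1)$
if the $z_n$ are real and $\sup|z_n-n\pi|<\pi/4$. Since $\hat p$ is odd, it follows
that
\begin{equation}\label{kadec}
  \text{if $\hat p$ has a zero in $[n\pi-\tfrac12,n\pi+\tfrac12]$ for every
  $n\ge1$, then $p=0$.}
\end{equation}

\section{A priori estimates for the discriminant}\label{s3}

\begin{lem}\label{trace}
For $J\in\Fc$ and $q=q_J$,
\[
  \text{\rm(i)}\quad H^*(J)=\sum_{n\ge1}H_n,\qquad\qquad
  \text{\rm(ii)}\quad|\nu_m-k_m^2|\le\|J\|\quad\forall m\ge1 .
\]
\end{lem}

\begin{proof}
Let $\phi$ be analytic off the open gaps and continuous up to their sides.
By Cauchy's theorem, the coefficient of $1/\lm$ in its Laurent series at infinity is
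\begin{equation}\label{res}
  \frac1{2\pi i}\sum_n\int_{G_n}\bigl(\phi(\lm-i0)-\phi(\lm+i0)\bigr)\,\dd\lm .
\end{equation}
For $\phi=K^2$ this reads
$-\Hc(q)/4=-\frac1\pi\sum_n\int_{G_n}(4n^3\pi^3v-4n\pi v^3)\,\dd\lm$, which is (i).

Next let $Q=(K-k_m^2)/(\lm-\nu_m)$. By \eqref{K1} and the simplicity of the zeros
of $D$, the only zero of $K-k_m^2$ is a simple one at $\nu_m$. So $Q$ is analytic
and zero free off the open gaps. On $G_n$,
\[
  Q(\lm\pm i0)=\frac{n^2\pi^2-k_m^2}{\lm-\nu_m}
  \Bigl(1\pm\frac{iv}{n\pi-k_m}\Bigr)\Bigl(1\pm\frac{iv}{n\pi+k_m}\Bigr).
\]
All three factors have positive real part, so $Q$ has winding number zero around
each gap. Hence $Q$ has a single valued logarithm $\phi$, and by \eqref{K2} we may
take $\phi=(\nu_m-k_m^2)/\lm+O(\lm^{-2})$. Now \eqref{res} gives
\[
  \nu_m-k_m^2=-\frac1\pi\sum_n\int_{G_n}
  \Bigl(\arctan\frac v{n\pi-k_m}+\arctan\frac v{n\pi+k_m}\Bigr)\dd\lm .
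\]
The modulus of the right side is at most
$\frac12\sum_nJ_n\bigl(|n\pi-k_m|^{-1}+|n\pi+k_m|^{-1}\bigr)$.
Since $\sum_{n\in\Z}(n\pi-k_m)^{-2}=1$, the Cauchy--Schwarz inequality yields (ii).
\end{proof}

Let $\Dc_M$ be the set of all products \eqref{prod} such that $|\nu_m-k_m^2|\le M$
for every $m$ and all the sets \eqref{gap} are nonempty. We define $I_n$ and $H_n$
on $\Dc_M$ by \eqref{IH}. By Lemma~\ref{trace}, $D_{p_J}\in\Dc_M$ whenever
$\|J\|\le M$. Put
\[
  \Omega_n=\{(n\pi+w)^2:|w|<\tfrac12\}.
\]

\begin{lem}\label{class}
\begin{itemize}
\item[(i)] For $D\in\Dc_M$, each $G_n$ is a compact interval, on which $1-(-1)^nD$
has exactly two zeros counted with multiplicity, namely the endpoints.
\item[(ii)] $\Dc_M$ is compact under locally uniform convergence. If $D_j\to D$
in $\Dc_M$, then any neighborhood of $G_n(D)$ contains $G_n(D_j)$ for large $j$.
\item[(iii)] There are constants $C_M$, $N_M$ such that for $D\in\Dc_M$ and
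$n\ge N_M$,
\[
  G_n\subset\Omega_n,\qquad
  |D(z^2)-\cos z|\le C_M\frac{\log n}n\quad\text{for }|z-n\pi|\le2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) On $(\nu_n,\nu_{n+1})$ we have $(-1)^nD>0$ and
$(\log|D|)''=-\sum_m(\lm-\nu_m)^{-2}<0$.

(ii) Any sequence in $\Dc_M$ has a subsequence along which every $\nu_m$ converges.
The products then converge locally uniformly to a product $D$, and limit points
of the $n$th gaps lie in the set $G_n(D)$. This set is therefore nonempty, which
forces $\nu_n<\nu_{n+1}$ in the limit. Both claims follow.

(iii) On the circle $|z-n\pi|=2$ we have $|k_m^2-z^2|\ge c(1+|m-n|)(m+n)$, so that
$\sum_m|k_m^2-z^2|^{-1}=O(n^{-1}\log n)$ and
\[
  \frac{D(z^2)}{\cos z}=\prod_{m\ge1}\Bigl(1+\frac{\nu_m-k_m^2}{k_m^2-z^2}\Bigr)
  =1+O\Bigl(\frac{\log n}n\Bigr)
\]
uniformly on $\Dc_M$. The maximum principle gives the stated bound. For large $n$,
each point of $[\nu_n,\nu_{n+1}]$ is of the form $(n\pi+w)^2$ with $-2\le w\le2$.
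If $|w|\ge\frac12$, then $|\cos w|\le\cos\frac12$, and the bound shows that
$|D|<1$ at this point.
\end{proof}

\section{The actions as local coordinates}\label{s4}

We first write \eqref{IH} in a form which makes sense for complex $p$. Fix $n$.
Let $\Omega$ be either $\Omega_n$ or the interior of an ellipse symmetric about
$\R$, and let $b$ be the right endpoint of $\Omega\cap\R$. Denote by $W_n(\Omega)$
the set of $p\in L^2$ for which
\[
  f=\tfrac12\bigl(1-(-1)^nD_p\bigr)
\]
has exactly two zeros in $\Omega$ and none on $\partial\Omega$, and satisfies
$\re f<\frac12$ on $\overline\Omega$ and $\re f(b)>0$. By Rouch\'e's theorem this
set is open. As the number of zeros is even, the principal value of $\sqrt{f(b)}$
continues to a single valued root along $\partial\Omega$. This root avoids the cuts
of the principal arcsine, since $\re f<\frac12$. Thus
\[
  \theta=2\arcsin\sqrt f\in C(\partial\Omega)
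\]
depends analytically on $p$ and satisfies $\cos\theta=(-1)^nD_p$. We obtain analytic
functions on $W_n(\Omega)$,
\[
  \bI_n(p)=\frac i\pi\oint_{\partial\Omega}\theta\,\dd\lm,\qquad
  \bH_n(p)=8in\oint_{\partial\Omega}\theta^3\,\dd\lm .
\]
For $h\in L^2$ let $E_h(\lm)=\hat h(\sqrt\lm)/\sqrt\lm$. This entire function is the
derivative of $p\mapsto D_p$ in the direction $h$.

\begin{lem}\label{real}
Suppose that $p\in W_n(\Omega)$, $D_p\in\Dc_M$, and $G_n\subset\Omega$. Then
$\bI_n(p)=I_n$ and $\bH_n(p)=H_n$. Moreover, there is a finite positive measure
$\mu_n\ne0$ on $G_n$ such that
\[
  \dd_p\bI_n(h)=(-1)^n\int_{G_n}E_h\,\dd\mu_n\qquad\forall h\in L^2.
\]
\end{lem}

\begin{proof}
The two zeros of $f$ are the endpoints of $G_n$. Hence $\theta$ continues to
$\Omega\setminus G_n$, is positive to the right of $G_n$, and has the boundary values
$\theta(\lm\pm i0)=\pm iv(\lm)$. Shrinking the contour to $G_n$ gives the first claim.
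Differentiating $\cos\theta=(-1)^nD_p$, we get
\[
  \dd_p\bI_n(h)=\frac{(-1)^n}{\pi i}\oint_{\partial\Omega}
  \frac{E_h}{\sin\theta}\,\dd\lm .
\]
If the gap is open, shrinking the contour gives
$\dd\mu_n=2\,\dd\lm/(\pi\sinh v)$. If $G_n=\{\sigma\}$, then $\theta$ is analytic
at $\sigma$ with $\theta'(\sigma)>0$, and $\mu_n$ is the point mass
$2/\theta'(\sigma)$.
\end{proof}

\begin{lem}\label{tail}
There are absolute constants $\varepsilon,C>0$ with the following property. If
$|\hat p(n\pi+w)|\le\varepsilon n$ for $|w|\le\frac12$, then $p\in W_n(\Omega_n)$ and
\[
  n\,|\bI_n(p)-(Sp)_n|+|\bH_n(p)|
  \le C\int_{|w|=1/2}|\hat p(n\pi+w)|^2\,|\dd w| .
\]
\end{lem}

\begin{proof}
Put $\lm=(n\pi+w)^2$ and $g(w)=(-1)^n\hat p(n\pi+w)/(n\pi+w)$. Then
$|g|\le\varepsilon$ and $f=\sin^2(w/2)-g/2$. For small $\varepsilon$, Rouch\'e's
theorem gives $p\in W_n(\Omega_n)$. On $|w|=\frac12$, Taylor's formula in $g$ gives
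\[
  \theta=w-\frac{g}{\sin w}+O(|g|^2),\qquad
  \theta^3=w^3-\frac{3w^2g}{\sin w}+O(|g|^2).
\]
Integrate against $\dd\lm=2(n\pi+w)\,\dd w$. By the residue theorem, the explicit
terms of $\theta$ contribute $4n\pi g(0)=(Sp)_n$ to $\bI_n$. Those of $\theta^3$ are
analytic in the disc and contribute nothing to $\bH_n$. The remainders give the
stated bound, because $|g|\le|\hat p(n\pi+w)|/n$.
\end{proof}

\begin{prop}\label{local}
Let $D_{p_0}\in\Dc_M$. There are an open neighborhood $U$ of $p_0$ in $L^2$ and
analytic maps $\bI\colon U\to\ell^2_\C$ and $\bH\colon U\to\C$ such that
\begin{itemize}
\item[(i)] $\bI(p_J)=J$ and $\bH(p_J)=H^*(J)$ whenever $J\in\Fc$, $\|J\|\le M$,
and $p_J\in U$;
\item[(ii)] $\dd_{p_0}\bI$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Let $U$ be a ball around $p_0$. By \eqref{bessel} there is $N\ge N_M$ such that
Lemma~\ref{tail} applies on $U$ for all $n\ge N$. For these $n$ take
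$\Omega=\Omega_n$. For each $n<N$ take for $\Omega$ an ellipse so close to
$G_n(D_{p_0})$ that $p_0\in W_n(\Omega)$, as we may by Lemma~\ref{class}(i).
Shrink $U$ so that it lies in these finitely many sets $W_n(\Omega)$. By
Lemma~\ref{class}(ii) and (iii), after shrinking it once more, Lemma~\ref{real}
applies to all $n$ and all $p\in U$ with $D_p\in\Dc_M$.

Set $\bI=(\bI_n)_{n\ge1}$ and $\bH=\sum_n\bH_n$. By Lemma~\ref{tail} and
\eqref{bessel}, uniformly on $U$,
\[
  \sum_{n\ge N}|\bH_n(p)|=O(1),\qquad \bI_n(p)-(Sp)_n=O(1/n)\quad(n\ge N).
\]
A locally bounded pointwise limit of analytic functions is analytic. Hence $\bH$ is
analytic, and so is $\bI-S$, being the uniform limit of its truncations.
Claim (i) follows from Lemmas \ref{real} and \ref{trace}(i).

By Cauchy's estimate, the $n$th component of $\dd_{p_0}\bI-S$ has norm $O(1/n)$.
This operator is therefore compact, and for (ii) it suffices to show that
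$\dd_{p_0}\bI(h)=0$ implies $h=0$. By Lemma~\ref{real} we may take $h$ real, and then
$E_h$ has a zero $\sigma_n$ in each $G_n$. The function
\[
  zE_h(z^2)\prod_{n<N}\frac{z^2-n^2\pi^2}{z^2-\sigma_n}
\]
is odd and entire, and equals $(1+o(1))\hat h(z)$ at infinity. Thus it is the sine
transform of an element of $L^2$. It vanishes at $n\pi$ for $n<N$, and at
$\sqrt{\sigma_n}\in[n\pi-\frac12,n\pi+\frac12]$ for $n\ge N$. By \eqref{kadec} it is
zero, so $h=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{lem}\label{proper}
Let $J^j\in\Fc$ converge in $\ell^2$, with $\|J^j\|\le M$. Then a subsequence of
$p_j=p_{J^j}$ converges in $L^2$ to some $p$ with $D_p\in\Dc_M$. Moreover,
$J\mapsto p_J$ is continuous on each $\R^N_+$.
\end{lem}

\begin{proof}
By Lemma~\ref{class}(ii) we may assume that $D_{p_j}$ converges in $\Dc_M$. Then
$r^j=J^j-Sp_j$ converges componentwise. For $n\ge N_M$ and $|w|\le\frac12$,
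Lemma~\ref{class}(iii) gives $\hat p_j(n\pi+w)=O(\log n)$, uniformly in $j$. By
Lemmas \ref{real} and \ref{tail}, it follows that
\[
  |r^j_n|\le C\,\frac{\log^2n}{n}\qquad\forall n\ge n_0,
\]
with $C$ and $n_0$ depending only on $M$. By dominated convergence $r^j$ converges
in $\ell^2_\C$. Hence $p_j=S^{-1}(J^j-r^j)$ converges in $L^2$.

If $J^j\to J$ in $\R^N_+$, then $D(\lm,q_{J^j})\to D(\lm,q_J)$ for each $\lm$. So
$p_J$ is the only possible limit of a subsequence, and continuity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Local extension.}
Let $I\in\ell^2_+$ and $M=\|I\|+1$, and let $I^N\in\R^N_+$ be the truncations of $I$.
By Lemma~\ref{proper}, $p_{I^N}\to p_0$ along a subsequence, with
$D_{p_0}\in\Dc_M$. Apply Proposition~\ref{local}. By continuity $\bI(p_0)=I$. By the
inverse function theorem we may shrink $U$ so that $\bI$ maps it bianalytically onto
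a ball $B_I\subset\ell^2_\C$ with center $I$ and radius at most $1$.

For large $N$ in the subsequence, consider
\[
  \{J\in B_I\cap\R^N_+:p_J\in U\}=\{J\in B_I\cap\R^N_+:p_J=\bI^{-1}(J)\}.
\]
Since $J\mapsto p_J$ is continuous, this set is both open and closed in the convex
set $B_I\cap\R^N_+$. It contains $I^N$, so it is all of $B_I\cap\R^N_+$. Therefore
the analytic function $\bH\circ\bI^{-1}$ on $B_I$ agrees with $H^*$ on $B_I\cap\Fc$.

\emph{Uniqueness.}
Let $B\subset\ell^2_\C$ be open and convex, and suppose that it meets $\ell^2_+$.
An analytic function on $B$ which vanishes on $B\cap\Fc$ is zero. Indeed, for large
$N$ it vanishes on a nonempty open subset of $\R^N$, hence on $B\cap\C^N$, and the
union of these sets is dense in $B$.

(i) If two of the balls $B_I$ intersect, they share a point of the segment joining
their centers, which lies in $\ell^2_+$. By uniqueness the local extensions combine to
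an analytic function on $V=\bigcup_IB_I$, and this function commutes with complex
conjugation. It equals $H^*$ on $\Fc$, and by density on $\ell^{3,1}_+$.

(ii) The gradient of an analytic function on an open subset of $\ell^2_\C$ is an
analytic map into $\ell^2_\C$. As $\ell^2_\C$ embeds continuously in
$\ell^{-1,1}_\C$, we may choose each $B_I$ inside $V_0$. The analytic functions
$\omega^*_n$ and $\omega^\kdv_n-8n^3\pi^3$ agree on $B_I\cap\Fc$, hence on $B_I$.

(iii) By \eqref{bnf}, $\omega^*(0)=0$ and the bounded operator $\dd_0\omega^*$ has
the matrix $-6\delta_{nm}$. The inverse function theorem shows that $\omega^*$ is a
local diffeomorphism at $0$. For $I$ near $0$ the operator
$\dd_I\omega^*+6\,\mathrm{Id}$ has norm at most $5$, which gives the concavity
estimate.
\end{proof}

\end{document}
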